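# Conditions for resonant unilateral transmission in bilinearly coupled oscillators and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitted vibration is unilateral when it stays on one side of the static equilibrium. Springs with unequal stiffness in tension and compression can produce such a response, and computations have linked its appearance at resonance to broken mirror symmetry. We study this problem analytically, using the exact nonsmooth force law. For two oscillators, we prove that some bilinear coupling gives unilateral transmission with unbounded resonant gain if and only if the receiver has a lower natural frequency than the driven oscillator. Two oscillators therefore never achieve this in both directions. We then show that the restriction disappears in lattices. Any lattice of two or more bilinear units joined by sufficiently stiff springs has, at light damping, a stable primary resonance that is unilateral in both directions. This includes mirror-symmetric lattices. Finally, we give an explicit condition under which the unilateral ratio grows exponentially with the number of units at fixed damping.

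## 1. Introduction

Nonlinearity allows a mechanical device to perform operations that a linear device cannot. One of these is rectification: the conversion of an alternating force into a displacement of one sign. Bilinear springs, which model cracks, joints and intermittent contacts, are natural elements for this purpose. Their dynamics have been studied in single oscillators [1], through nonlinear normal modes [2] and in chains [3].

Lu and Norris [4] showed that a bilinear spring between two waveguides can transmit a displacement of one sign, and named the effect unilateral transmission. The work closest to ours is that of Kogani and Yousefzadeh [5], who applied numerical continuation to oscillators coupled by a smoothed bilinear spring. They could not find unilateral transmission near a resonance of two identical oscillators, but obtained it for selected unequal masses or stiffnesses. In lattices of one asymmetric unit cell, they found peaks that are unilateral in one or both directions. These were lost at 16 units, which they attributed to dissipation.

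Those computations leave open which asymmetries work, whether asymmetry is needed at all, and whether long lattices must lose the effect. We answer these questions for the model of [5], without smoothing.

For two oscillators, the deciding property is the order of their natural frequencies. In one order, or at equality, the gain of every unilateral response is bounded independently of frequency and damping. In the other order, we construct a stable unilateral resonance. For two or more units, every bilinear unit cell admits such a resonance in both directions. Broken mirror symmetry is thus neither sufficient nor, in lattices, necessary. We also show that length can strengthen unilateral transmission, including in the lattice of [5] at its stated damping.

Section 2 describes the model and the method. Section 3 treats two oscillators and Section 4 treats lattices. Section 5 summarizes the results and their limits. The stability calculations are in the appendices.

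## 2. Problem setup

### 2.1 Governing equations

We consider $n$ units, each containing two grounded oscillators joined by a bilinear spring. The mass ratio is $\mu>0$, the ratio of grounding stiffnesses is $r>0$, and the damping ratio is $\zeta$. Linear springs of stiffness $k_r>0$ join adjacent units. For $j=1,\dots,n$,

$$
\begin{aligned}
\ddot x_{2j-1}+2\zeta\dot x_{2j-1}+x_{2j-1}-f_j+k_ry_{j-1}&=F_{2j-1},\\
\mu\ddot x_{2j}+2\zeta\dot x_{2j}+rx_{2j}+f_j-k_ry_j&=F_{2j}.
\end{aligned}\tag{1}
$$

Here $y_j=x_{2j+1}-x_{2j}$, with $y_0=y_n=0$. The bilinear spring has extension $d_j=x_{2j}-x_{2j-1}$ and force $f_j=f(d_j)$, where

$$
f(d)=kd-k(1-\beta)d^+,\qquad d^\pm=\max(\pm d,0),\qquad k>0. \tag{2}
$$

We take $0<\beta<1$. Hardening springs reduce to this case under $x\to-x$, which replaces $(k,\beta)$ by $(\beta k,1/\beta)$.

In the *forward* configuration, the only force is $F_1=P\cos\omega_ft$ and the output is $x_{2n}$. In the *backward* configuration the two ends exchange roles. The reflection $x_i\to-x_{2n+1-i}$, followed by rescaling, turns a backward problem into a forward problem with ratios $(1/\mu,1/r)$.

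We write $T=2\pi/\omega_f$ and use $\langle\cdot\rangle$ for a period average. As in [5], the unilateral ratio is

$$
R_u=\frac{|\max x_{\rm out}+\min x_{\rm out}|}{\max x_{\rm out}-\min x_{\rm out}},
$$

and the response is unilateral when $R_u>1$. The *gain* is $\max|x_{\rm out}|/P$.

We say that a configuration has a **stable unilateral resonance** at $\omega_0$ if the following holds for some $c>0$. For all sufficiently small $\zeta>0$ and $|\omega_f-\omega_0|$, there is an asymptotically stable $T$-periodic response with $R_u>1$ and gain at least $c/(\zeta+|\omega_f-\omega_0|)$. The unilateral range then covers both sides of the peak and does not shrink as $\zeta\to0$.

### 2.2 Solution methodology

Equation (1) has the form
$$M\ddot x+2\zeta\dot x+\nabla V(x)=Pe\cos\omega_ft,$$
where the unit vector $e$ selects the driven mass. The potential $V$ is positively homogeneous of degree two, so responses scale with $P$.

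We construct resonances from *modes*, meaning nonzero, even, periodic solutions $u(t)$ of the undamped, unforced system. Let the period be $T_0=2\pi/\omega_0$. A Floquet solution of the mode is a nonzero complex solution of $M\ddot\xi+\nabla^2V(u)\xi=0$ with $\xi(t+T_0)=\rho\,\xi(t)$. We define

$$
[\xi,\eta]=\xi\cdot M\dot\eta-\dot\xi\cdot M\eta,\qquad
W=\operatorname{Im}(\bar\xi\cdot M\dot\xi)\big|_{t=0},\qquad
D=\int_0^{T_0}\operatorname{Im}(\bar\xi\cdot\dot\xi)\,dt .
$$

**Lemma 1.** *Suppose that a mode satisfies the following conditions.*

1. *For each $j$, the quantities $d_j,\dot d_j,\ddot d_j$ never vanish together.*
2. *$\alpha=\int_0^{T_0}e\cdot u\,\cos\omega_0t\,dt\ne0$.*
3. *$WD>0$ for every Floquet solution with $[u,\xi]=[\dot u,\xi]=0$.*

*Then, for all small $\zeta>0$ and $|\omega_f-\omega_0|$, Eq. (1) has an asymptotically stable $T$-periodic response. Up to a time shift, and uniformly over a period,*

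$$
x(t)=\frac{P|\alpha|\omega_0}{2I_M\sqrt{(\omega_f-\omega_0)^2+(\zeta I_1/I_M)^2}}\,\big(u(t)+o(1)\big) \tag{3}
$$

*as $(\zeta,\omega_f)\to(0,\omega_0)$. Here $I_M=\int_0^{T_0}\dot u\cdot M\dot u\,dt$ and $I_1=\int_0^{T_0}|\dot u|^2dt$.*

Appendix A gives the proof. If the output component of $u$ has no zeros, the lemma yields a stable unilateral resonance.

Continuing conservative modes into forced responses is an established approach; see Cenedese and Haller [6,7] for smooth systems. The sign of $W$ is the Krein signature [8]. We give a direct proof because our force is nonsmooth and the damping is nonproportional when $\mu\ne1$.

We also use two standard matrix facts [9].

- **(M)** A symmetric positive definite tridiagonal matrix with negative entries next to the diagonal has an entrywise positive inverse.
- **(PF)** A nonnegative eigenvector of a symmetric, entrywise nonnegative, irreducible matrix is strictly positive. Its eigenvalue is simple and is the largest one.

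## 3. Bilinearly coupled oscillators

We set $n=1$ and consider the forward configuration. The uncoupled natural frequencies are $1$ for the driven oscillator and $\sqrt{r/\mu}$ for the receiver.

### 3.1 Absence of unilateral resonance for $r\ge\mu$

**Result 1.** *Let $r\ge\mu$, and fix $k$, $\beta$ and $\zeta_{\max}$. There is a constant $K$ with the following property. For any $\omega_f$ and any $0\le\zeta\le\zeta_{\max}$, every solution that is bounded on $\mathbb R$ and whose output does not change sign satisfies $\sup|(x,\dot x)|\le KP$.*

The statement covers subharmonic, quasiperiodic and chaotic steady states as well as periodic ones.

*Proof.* Suppose there is no such $K$. By scaling and shifting time, we obtain solutions with $\sup|(x,\dot x)|=1$, $|(x,\dot x)(0)|\ge1/2$ and forcing amplitudes tending to zero. A subsequence converges locally uniformly to a nonzero, bounded, unforced solution whose output does not change sign.

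If the limiting damping is positive, the energy is monotone and bounded. The limit set as $t\to-\infty$ consists of motions of constant energy, hence of equilibria. The only equilibrium is the origin, so the energy vanishes identically, a contradiction. We may therefore assume that

$$
\ddot x_1+x_1=f(d),\qquad \mu\ddot x_2+rx_2=-f(d).
$$

Suppose first that $x_2\le0$. These equations give
$$
\frac{d^2}{dt^2}\big(kx_1+(1+k)\mu x_2\big)=-(k+r+kr)x_2+k(1-\beta)d^+\ge0 .
$$
A bounded convex function on $\mathbb R$ is constant. Hence $x_2\equiv0$, which forces $d\equiv0$ and $x\equiv0$.

Suppose now that $x_2\ge0$, and set $s=x_1+\mu x_2$. Then

$$
\ddot s+s=-(r-\mu)x_2\le0,\qquad d=(1+\mu)x_2-s. \tag{4}
$$

We show that $s\ge0$ by two Sturm comparisons. Let $(t_0,t_0+L)$ be a finite maximal interval on which $s<0$. Multiplying the inequality in (4) by $\sin(\pi(t-t_0)/L)$ and integrating gives $1-\pi^2/L^2\ge0$. Thus every maximal interval with $s<0$ has length at least $\pi$.

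On such an interval $d>0$, so $\ddot x_2+\nu^2x_2<0$ with $\nu=\sqrt{r/\mu}\ge1$. It contains a subinterval $(t_1,t_1+\pi/\nu)$, and

$$
0>\int_{t_1}^{t_1+\pi/\nu}(\ddot x_2+\nu^2x_2)\sin\nu(t-t_1)\,dt
=\nu\big(x_2(t_1)+x_2(t_1+\pi/\nu)\big)\ge0 .
$$

This is impossible, so $s\ge0$ everywhere.

By (4), $\ddot s\le-s\le0$, and boundedness gives $s\equiv0$. Then $d\ge0$ and $\mu\ddot x_2\le-rx_2\le0$, which likewise gives $x_2\equiv0$. Again $x\equiv0$, a contradiction. ∎

For identical oscillators, we can also bound the mean output explicitly. In a periodic response, $s=x_1+x_2$ is harmonic with amplitude $P/|1-\omega_f^2+2i\zeta\omega_f|$. Averaging Eq. (1) gives $(1+2\beta k)\langle x_2\rangle=k(1-\beta)\langle d^-\rangle$. A unilateral output is therefore positive, and $2x_2=s+d$ implies $d^-\le s^+$. Hence

$$
\frac{\langle x_2\rangle}{P}\le\frac{k(1-\beta)}{\pi(1+2\beta k)\,|1-\omega_f^2+2i\zeta\omega_f|}.
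$$

This bound has no peak at the out-of-phase resonance, in agreement with the unsuccessful search in [5].

### 3.2 Stable unilateral resonance for $r<\mu$

**Result 2.** *Let $r<\mu$ and*

$$
\beta<\beta_c=\left(1+\frac{\pi(1+r)}{2(\mu-r)}\right)^{-2}. \tag{5}
$$

*For every sufficiently large $k$, the forward configuration has a stable unilateral resonance at its out-of-phase mode.*

*Proof.* Put $a=1/(1+\mu)$ and $b=\mu/(1+\mu)$, and let $m=\mu/(1+\mu)$ denote the reduced mass. Write $x_1=X-by$ and $x_2=X+ay$, so that $y=d$. Let $U=(x_1^2+rx_2^2)/2$ and $\phi=f/k$.

For a mode of frequency $\omega_0=1/\varepsilon$, we use the phase $\theta=\omega_0t$ and set $\kappa=k\varepsilon^2/m$. The free equations become

$$
(1+\mu)X''=-\varepsilon^2U_X,\qquad m\big(y''+\kappa\phi(y)\big)=-\varepsilon^2U_y. \tag{6}
$$

We start from rest with $y(0)=-1$. By reversibility, the solution is even and $2\pi$-periodic if

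$$
y'(\pi)=0,\qquad \int_0^\pi U_X\,d\theta=0. \tag{7}
$$

Set $q=\beta^{-1/2}$. At $\varepsilon=0$, the first condition holds for $\sqrt{\kappa}=(1+q)/2$. The solution $y_*$ consists of two half sine waves and rises from $-1$ to $q$ on $[0,\pi]$. Its mean is $2(q-1)/\pi$. The second condition fixes the constant $X$ through $\langle x_1\rangle+r\langle x_2\rangle=0$.

The Jacobian of (7) with respect to $(\kappa,X(0))$ is triangular at $\varepsilon=0$. Its diagonal entries, $\pi y_*''(\pi)/(2\kappa)$ and $\pi(1+r)$, are nonzero. The equations are continuously differentiable in the unknowns and in $\varepsilon^2$ (Appendix A). The implicit function theorem therefore gives a mode within $O(\varepsilon^2)$ of this limit. Along this family, $k=m\kappa/\varepsilon^2$ takes every sufficiently large value.

Since $\langle x_2\rangle=\langle y\rangle/(1+r)$, the limiting output is

$$
x_2=\frac{y_*+\Theta}{1+\mu},\qquad \Theta=\frac{2(q-1)(\mu-r)}{\pi(1+r)}. \tag{8}
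$$

It is strictly positive exactly when $\Theta>1$, which is condition (5).

It remains to check Lemma 1. Condition 1 holds because the zeros of $y_*$ are simple. Condition 2 holds because $\int_0^\pi y_*\cos\theta\,d\theta=-\int_0^\pi y_*'\sin\theta\,d\theta<0$. Condition 3 is proved in Appendix B. ∎

### 3.3 Influence of the bilinear ratio

Equation (8) gives the unilateral ratio at the peak in the limit $\zeta\to0$ followed by $k\to\infty$:

$$
R_u\to\frac{1-\sqrt\beta}{1+\sqrt\beta}\left(1+\frac4\pi\,\frac{\mu-r}{1+r}\right).
$$

This limit crosses one at $\beta=\beta_c$, so the threshold is sharp for this mode in the stiff limit. For the oscillators with $(\mu,r)=(3,1)$ used in [5], $\beta_c=(1+\pi/2)^{-2}\approx0.151$. At moderate $k$, the threshold need not equal $\beta_c$.

### 3.4 Nonreciprocal unilateral transmission

Results 1 and 2, together with the reflection in Section 2.1, classify all pairs of oscillators.

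| Oscillators | Forward unilateral resonance | Backward unilateral resonance |
|---|---|---|
| $r<\mu$ | exists and is stable for suitable $k,\beta$ | impossible for all $k,\beta$ |
| $r=\mu$ | impossible for all $k,\beta$ | impossible for all $k,\beta$ |
| $r>\mu$ | impossible for all $k,\beta$ | exists and is stable for suitable $k,\beta$ |

Both successful designs in [5], $(\mu,r)=(1,0.25)$ and $(3,1)$, lie in the first row. The middle row includes systems with arbitrarily strong asymmetry.

## 4. Periodic structure with bilinearly coupled units

### 4.1 Unilateral resonance in both directions

With two or more units, the springs $k_r$ can carry a fast internal oscillation. The bilinear springs rectify this oscillation and push both end masses outward. The end masses are too slow to follow the oscillation itself.

**Result 3.** *Fix any $n\ge2$, any $\mu,r,k>0$ and any $0<\beta<1$. For every sufficiently large $k_r$, both configurations have a stable unilateral resonance at a common frequency with $\omega_0^2=k_r(1+1/\mu)+O(1)$. These responses satisfy $R_u\ge ck_r$, where $c>0$ is independent of $k_r$.*

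In particular, the result holds for the mirror-symmetric lattice $\mu=r=1$, and for arbitrarily weak bilinearity.

*Proof.* We keep $a,b,m$ from Section 3.2 and introduce coordinates by
$$
x_1=X_0,\qquad x_{2j}=X_j-ay_j,\qquad x_{2j+1}=X_j+by_j,\qquad x_{2n}=X_n,
$$
for $1\le j<n$. The mass matrix becomes $\operatorname{diag}(M_s,mI)$, with $M_s=\operatorname{diag}(1,1+\mu,\dots,1+\mu,\mu)$. The bilinear extensions are $d=BX-Ey$, where
$$(BX)_j=X_j-X_{j-1},\qquad (Ey)_j=ay_j+by_{j-1}.$$

Let $U(X,y)$ be the energy of the grounding and bilinear springs. Set $\theta=\omega_0t$, $\varepsilon=1/\omega_0$ and $m\omega_0^2=k_r+2\lambda$. The free equations are exactly

$$
M_sX''=-\varepsilon^2U_X,\qquad m(y''+y)=\varepsilon^2(2\lambda y-U_y). \tag{9}
$$

We start from rest at $(X,z)$ with $|z|=1$. The solution is even and $2\pi$-periodic if

$$
\int_0^\pi U_X\,d\theta=0,\qquad \int_0^\pi(2\lambda y-U_y)\cos\theta\,d\theta=0 . \tag{10}
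$$

At $\varepsilon=0$, these conditions read $\bar U_X=0$ and $\bar U_z=\lambda z$, where $\bar U(X,z)=\langle U(X,z\cos\theta)\rangle$.

*The limiting mode.* Strong convexity gives a unique continuous solution $X(z)$ of $\bar U_X=0$. Along $d=BX-Ez\cos\theta$, define the diagonal matrices
$$
H_0=\langle f'(d)\rangle,\quad H_1=\langle f'(d)\cos\theta\rangle,\quad
H_c=\langle f'(d)\cos^2\theta\rangle,\quad H_s=\langle f'(d)\sin^2\theta\rangle ,
$$
with the convention $f'(0)=k$. Integration by parts gives $\langle f(d)\cos\theta\rangle=-H_sEz$. With $h=ra^2+b^2$, it follows that

$$
\bar U_z=L_sz,\qquad L_s=\tfrac h2I+E^{\mathsf T}H_sE .
$$

The matrix $L_s$ is nonnegative and irreducible. Thus $z\mapsto\bar U_z/|\bar U_z|$, evaluated at $X(z)$, maps the nonnegative part of the unit sphere continuously into itself. Brouwer's theorem gives a solution of $L_sz=\lambda z$, and $z>0$ by (PF).

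*Nondegeneracy.* Since $Ez>0$, the function $\bar U$ is twice continuously differentiable near this solution. Put
$$G=\operatorname{diag}(1,1+r,\dots,1+r,r),\qquad S=G+B^{\mathsf T}H_0B,\qquad \Gamma=BG^{-1}B^{\mathsf T}.$$
The Jacobian of $z\mapsto\bar U_z(X(z),z)$ is
$$
L_c=\tfrac h2I+E^{\mathsf T}\big(H_c-H_1BS^{-1}B^{\mathsf T}H_1\big)E .
$$
This map is positively homogeneous of degree one, so $L_cz=\lambda z$.

By (M), the matrix $Q=(H_0^{-1}+\Gamma)^{-1}$ is entrywise positive. The Woodbury identity gives $BS^{-1}B^{\mathsf T}=H_0^{-1}-H_0^{-1}QH_0^{-1}$. Therefore

$$
L_c=\tfrac h2I+E^{\mathsf T}\big(H_c-H_1^2H_0^{-1}+H_1H_0^{-1}QH_0^{-1}H_1\big)E .
$$

The diagonal matrix $H_c-H_1^2H_0^{-1}$ is positive by the Cauchy–Schwarz inequality. Also $H_1\ge0$, because $f'(d_j)$ is a nondecreasing function of $\cos\theta$. Hence $L_c$ is nonnegative and irreducible. By (PF),

$$
\lambda I-L_c\ \text{ and }\ \lambda I-L_s\ \text{ are positive definite on } z^\perp. \tag{11}
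$$

Together with $S>0$, this makes the Jacobian of (10) and $|z|^2=1$ with respect to $(X,z,\lambda)$ invertible. The mode persists for small $\varepsilon$, with corrections of order $\varepsilon^2$. Along this family, $k_r=m/\varepsilon^2-2\lambda$ takes every sufficiently large value.

*Signs of the outputs.* Let $N_j=-\langle f_j\rangle$ in the limiting mode. The condition $\bar U_X=0$ gives $GX=B^{\mathsf T}N$, so $\langle d\rangle=\Gamma N$. By (2),

$$
(I/k+\Gamma)N=(1-\beta)\langle d^+\rangle . \tag{12}
$$

If the right side vanished, we would have $N=0$ and $d=-Ez\cos\theta$, contradicting $\langle d^+\rangle=0$. Thus $N>0$ by (M). The end displacements of the mode are
$$
u_1=-N_1+O(\varepsilon^2),\qquad u_{2n}=N_n/r+O(\varepsilon^2).
$$
Both have unilateral ratio at least a constant times $\varepsilon^{-2}$, hence at least a constant times $k_r$.

*Forced response.* Condition 1 of Lemma 1 follows from $Ez>0$. For condition 2, the end equations give
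$$
(1-\omega_0^2)\langle u_1\cos\theta\rangle\to-(H_sEz)_1\ne0,\qquad
(r-\mu\omega_0^2)\langle u_{2n}\cos\theta\rangle\to(H_sEz)_n\ne0 .
$$
The mode can therefore be driven from either end. Condition 3 is proved in Appendix B using (11). ∎

### 4.2 Influence of the number of units

We now fix all parameters, including $k_r$ and $\zeta>0$, and increase $n$. We compare the attenuation of the mean displacement with that of the oscillation. For $\omega\ge0$, define

$$
Z_1=1+k_r-\omega^2+2i\zeta\omega,\qquad Z_2=r+k_r-\mu\omega^2+2i\zeta\omega,
$$

and set $\Delta=Z_1Z_2-k_r^2$, $\Sigma=Z_1+Z_2$ and $\delta=(1-\beta)/(2\beta k)$. Both attenuation rates are controlled by

$$
\Lambda(\omega)=\frac{|(1/k+\delta)\Delta+\Sigma|-\delta|\Delta|}{k_r}. \tag{13}
$$

Note that $\Lambda(0)>2$ and that $\Lambda(\omega)\to\infty$ as $\omega\to\infty$.

**Result 4.** *A $T$-periodic response exists for every $n$. Suppose that*

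$$
2\cosh\gamma:=\min_{l\ge1}\Lambda(l\omega_f)>\Lambda(0)=:2\cosh\gamma_0, \tag{14}
$$

*with $\gamma>\gamma_0>0$. Then there are $c>0$ and $n_0$ such that, for $n\ge n_0$, every $T$-periodic response in either configuration is unilateral and satisfies*
$$R_u\ge c\,e^{(\gamma-\gamma_0)n}.$$

*Proof.* The argument is the same from either end, so we treat the forward configuration. Write $\|g\|^2=\langle(g-\langle g\rangle)^2\rangle$, and let $A$ be half the range of $x_{2n}$. The symbol $\lesssim$ denotes inequality up to a constant independent of $n$, $j$, $P$ and the response.

*Power balance.* Averaging the energy balance of the whole lattice, and of the masses to the right of bilinear spring $j$, gives

$$
2\zeta\Big(\sum_i\langle\dot x_i^2\rangle\Big)^{1/2}\le P,\qquad
2\zeta\Big(\sum_{i\ge2j}\langle\dot x_i^2\rangle\Big)^{1/2}\le\|f_j\| . \tag{15}
$$

The first inequality bounds $x-\langle x\rangle$. The mean is then bounded because $\langle\nabla V(x)\rangle=0$, $\nabla V$ is Lipschitz, and $x\cdot\nabla V(x)\ge\min(1,r)|x|^2$. These bounds are uniform as $\beta$ is deformed to $1$, where the problem is linear and uniquely solvable. Leray–Schauder continuation gives existence; see [10] for general existence criteria of this kind.

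The range of a periodic function $g$ is at most $T\langle\dot g^2\rangle^{1/2}$. Hence (15) gives

$$
A\lesssim\|f_n\|\lesssim\|f_j\|\quad(j<n),\qquad \|f_1\|\le\max f_1-\min f_1\lesssim P. \tag{16}
$$

It also gives $\|x_2\|\lesssim\|f_1\|$. Since $\|d_1\|\le\|f_1\|/(\beta k)$, we have $\|x_1\|\lesssim\|f_1\|$. The first harmonic of the equation for $x_1$ then yields $P\lesssim\|f_1\|$. Finally, $\|f_1\|^2\le\langle|f_1|\rangle(\max f_1-\min f_1)$, so

$$
P\lesssim\langle|f_1|\rangle. \tag{17}
$$

*Oscillating part.* Let hats denote Fourier coefficients at frequency $l\omega_f$. Eliminating the masses joined by each linear spring gives

$$
\Delta\,\hat d_j+\Sigma\,\hat f_j=k_r(\hat f_{j-1}+\hat f_{j+1}),\qquad 1<j<n. \tag{18}
$$

For $l\ge1$ we have $\Delta\ne0$, since $\Delta$ is the determinant of a real symmetric matrix plus $2i\zeta l\omega_fI$. Define
$$
a_j^2=\sum_{l\ge1}\frac{k_r\Lambda(l\omega_f)}{|\Delta(l\omega_f)|}\,|\hat f_j(l)|^2 .
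$$
The weights are positive and tend to $1/k$, so $a_j$ is comparable to $\|f_j\|$.

The inverse spring law is $d=(1/k+\delta)f+\delta|f|$. We substitute it in (18), divide by $\Delta$, take moduli, multiply by $|\hat f_j|$ and sum over $l\ge1$. Taking the absolute value does not increase variance, so the term containing $|f_j|$ contributes at most $\delta\sum_l|\hat f_j|^2$. We obtain
$$
a_j^2\le\sum_{l\ge1}\frac{k_r}{|\Delta|}|\hat f_j|\big(|\hat f_{j-1}|+|\hat f_{j+1}|\big)
\le\frac{a_j(a_{j-1}+a_{j+1})}{2\cosh\gamma}.
$$
The discrete maximum principle now gives
$$a_j\le a_1e^{-\gamma(j-1)}+a_ne^{-\gamma(n-j)}.$$

By (16), $a_n\le Ka_j$ for a fixed $K$. Choose a positive integer $L$ with $Ke^{-\gamma L}\le1/2$ and take $j=n-L$. Absorbing the last term gives

$$
A\lesssim Pe^{-\gamma n}\qquad(n>L). \tag{19}
$$

*Mean part.* Put $N_j=-\langle f_j\rangle$. The averaged equations give $\langle d\rangle=\Gamma_rN$ for a symmetric tridiagonal matrix $\Gamma_r$. Its entries next to the diagonal are $-k_r/\Delta(0)$, and its interior diagonal entries are $\Sigma(0)/\Delta(0)$. Its first and last diagonal entries are $1+(1+k_r)/\Delta(0)$ and $1/r+(r+k_r)/\Delta(0)$.

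This matrix is strictly diagonally dominant. Equation (12) holds with $\Gamma_r$ in place of $\Gamma$, so $N\ge0$ by (M).

The first row gives $\langle d_1^+\rangle\lesssim N_1$. Thus $\langle|f_1|\rangle=N_1+2\beta k\langle d_1^+\rangle\lesssim N_1$, and (17) gives $P\lesssim N_1$. The interior rows give $2N_j\cosh\gamma_0\ge N_{j-1}+N_{j+1}$. By the maximum principle,
$$
N_j\ge N_1\frac{\sinh\gamma_0(n-j)}{\sinh\gamma_0(n-1)} .
$$
The last row gives $N_{n-1}\lesssim N_n$. Consequently,

$$
\langle x_{2n}\rangle=N_n/r\gtrsim Pe^{-\gamma_0n}. \tag{20}
$$

Since $R_u\ge\langle x_{2n}\rangle/A-1$, the result follows from (19) and (20). ∎

As an example, we take the lattice of [5]: $\mu=3$, $r=k=1$, $k_r=5$, $\beta=0.1$ and $\zeta=0.03$. Here $\Lambda(0)=4.6$. With $s=\omega^2$,
$$
\operatorname{Re}\Delta=3s^2-24.0036s+11,\quad
\operatorname{Re}(\Delta+\Sigma)=3s^2-28.0036s+23,\quad
(\operatorname{Im}\Delta)^2=0.0576\,s(s-3)^2 .
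$$
Using $|\Delta|\le|\operatorname{Re}\Delta|+(\operatorname{Im}\Delta)^2/(2|\operatorname{Re}\Delta|)$ in (13), we find
$$
5\Lambda\ge\operatorname{sgn}(\operatorname{Re}\Delta)\operatorname{Re}(\Delta+\Sigma)-2.25\,\frac{(\operatorname{Im}\Delta)^2}{|\operatorname{Re}\Delta|}.
$$

For $1.6\le\omega\le2.6$, we have $\operatorname{Re}\Delta\le-14$, $\operatorname{Re}(\Delta+\Sigma)\le-29$ and $(\operatorname{Im}\Delta)^2\le5.6$. Hence $5\Lambda>28$. For $\omega\ge3.2$, we have $\operatorname{Re}\Delta\ge(s-3)^2$, so $5\Lambda\ge3s^2-28.14s+23>28$.

The union of these ranges contains all harmonics of each of its members. Therefore $e^{\gamma-\gamma_0}\ge(2.8+\sqrt{6.84})/(2.3+\sqrt{4.29})>1.23$. For large $n$, in both directions,

$$
R_u\ge c\,(1.23)^n\qquad\text{for each }\omega_f\in[1.6,\,2.6]\cup[3.2,\infty). \tag{21}
$$

These ranges exclude the peaks at which [5] reports a loss of unilateral transmission, so there is no conflict with those computations. Equation (21) shows that the loss is not a general consequence of length.

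### 4.3 Influence of damping

The static rate $\gamma_0$ does not depend on $\zeta$. For the harmonics, we have $|Z_i|\ge2\zeta\omega_f$ and
$$
kk_r\Lambda\ge(|Z_1|-k)(|Z_2|-k)-k^2-k_r^2 .
$$
Since $kk_r\Lambda(0)=(1+k+k_r)(r+k+k_r)-k^2-k_r^2$, condition (14) holds whenever

$$
2\zeta\omega_f>k+\sqrt{(1+k+k_r)(r+k+k_r)} . \tag{22}
$$

Damping can also ensure stability for all $n$. The periodic response is unique and attracts every motion if

$$
k(1-\beta)<2\zeta\sqrt{\min(1,r)/\max(1,\mu)} . \tag{23}
$$

To see this, let $\xi$ be the difference of two solutions. It satisfies $M\ddot\xi+2\zeta\dot\xi+(K_0+K_1(t))\xi=0$, where $K_0$ is the stiffness matrix with each bilinear spring replaced by $k(1+\beta)/2$. The operator norm of $K_1$ is at most $k(1-\beta)$, and $K_0+K_1\ge\min(1,r)I$.

With $\sigma=\zeta/\max(1,\mu)$, the form
$$
\mathcal L=\tfrac12\dot\xi\cdot M\dot\xi+\tfrac12\xi\cdot K_0\xi+\sigma\,\xi\cdot M\dot\xi+\sigma\zeta|\xi|^2
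$$
is positive definite and satisfies
$$
\dot{\mathcal L}\le-\zeta|\dot\xi|^2+k(1-\beta)|\xi||\dot\xi|-\sigma\min(1,r)|\xi|^2 .
$$
The right side is negative definite under (23).

For any unit cell and forcing frequency, sufficiently strong damping satisfies both (22) and (23). All sufficiently long lattices then have a globally attracting unilateral response in each direction.

## 5. Conclusions

We determined which pairs of oscillators can be coupled bilinearly to give a unilateral resonance. The receiver must have the lower natural frequency, and this condition is also sufficient. In lattices of two or more units, stiff connecting springs give a stable unilateral resonance in both directions for every bilinear unit cell. At fixed damping, the unilateral ratio grows exponentially with length under condition (14).

These results have limits. Result 1 bounds the gain, and does not exclude a unilateral peak of moderate height. Results 2 and 3 establish local stability, with stiffness and damping thresholds that we have not evaluated and that may depend on $n$. Result 4 concerns the sign of the output, which can be very small in a long lattice. We proved stability in that regime only under (23), which does not cover the example with $\beta=0.1$.

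## References

[1] S. W. Shaw and P. J. Holmes. A periodically forced piecewise linear oscillator. *J. Sound Vib.* 90, 129–155, 1983.

[2] D. Jiang, C. Pierre and S. W. Shaw. Large-amplitude non-linear normal modes of piecewise linear systems. *J. Sound Vib.* 272, 869–891, 2004.

[3] M. S. Kuznetsova, E. Pasternak and A. V. Dyskin. Analysis of wave propagation in a discrete chain of bilinear oscillators. *Nonlin. Processes Geophys.* 24, 455–460, 2017.

[4] Z. Lu and A. N. Norris. Unilateral and nonreciprocal transmission through bilinear spring systems. arXiv:2012.00693, 2020.

[5] A. Kogani and B. Yousefzadeh. Unilateral vibration transmission in mechanical systems with bilinear coupling. arXiv:2502.08726, 2025.

[6] M. Cenedese and G. Haller. How do conservative backbone curves perturb into forced responses? A Melnikov function analysis. arXiv:1908.00721, 2019.

[7] M. Cenedese and G. Haller. Stability of forced-damped response in mechanical systems from a Melnikov analysis. arXiv:2005.00444, 2020.

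[8] V. A. Yakubovich and V. M. Starzhinskii. *Linear Differential Equations with Periodic Coefficients.* Wiley, 1975.

[9] A. Berman and R. J. Plemmons. *Nonnegative Matrices in the Mathematical Sciences.* SIAM, 1994.

[10] T. Breunung and G. Haller. When does a periodic response exist in a periodically forced multi-degree-of-freedom mechanical system? arXiv:1907.03605, 2019.

## Appendix A: From a mode to a stable resonance

This appendix proves Lemma 1.

*Differentiability.* Under condition 1, each $d_j$ has isolated zeros. The difference of two nearby trajectories satisfies a linear equation whose stiffness is the mean of $\nabla^2V$ on the segment joining them. This stiffness is bounded and converges almost everywhere as the trajectories approach each other.

Dominated convergence and Gronwall's inequality show that the flow is differentiable in the initial state and parameters. The derivative is given by the variational equation. Condition 1 is open, and the same argument shows that the derivative is continuous. This reasoning also applies to the shooting conditions (7) and (10).

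*Splitting.* Let $\mathsf L=M\partial_t^2+2\zeta\partial_t+\nabla^2V(x(t))$. For any $\xi$ and $\eta$,

$$
\frac d{dt}[\xi,\eta]=-2\zeta(\xi\cdot\dot\eta-\dot\xi\cdot\eta)+\xi\cdot\mathsf L\eta-\eta\cdot\mathsf L\xi . \tag{A1}
$$

Homogeneity gives $\nabla V(x)=\nabla^2V(x)x$. Hence both $u$ and $\dot u$ are periodic solutions of the variational equation of the mode. They satisfy $[u,\dot u]=-2\mathcal E$, where $\mathcal E=I_M/T_0>0$ is the energy.

We identify solutions with their initial states. The state space splits into $\mathcal C=\operatorname{span}(u,\dot u)$ and $\mathcal N=\{\xi:[u,\xi]=[\dot u,\xi]=0\}$. Both are invariant under the monodromy matrix $\Phi_0$, which is the identity on $\mathcal C$. On $\mathcal N$, the number $1$ is not an eigenvalue, because a real eigenvector would have $W=0$.

*Existence.* We treat the force as unknown, writing $g_p=e(p_1\cos\omega_ft+p_2\sin\omega_ft)$. We seek a $T$-periodic solution whose initial state is that of $u$ plus a vector $w\in\mathcal N$.

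Let $Yp$ be the state at time $T$ of the solution of $\mathsf L\xi=g_p$ starting from rest. At the mode, (A1) and the evenness of $u$ give
$$[u,Yp]=\alpha p_1,\qquad [\dot u,Yp]=-\omega_0\alpha p_2.$$
In the basis $(u,\dot u)$, the $\mathcal C$-component of $Y$ is therefore

$$
\hat Y_0=-\frac{\alpha}{2\mathcal E}\begin{pmatrix}0&\omega_0\\1&0\end{pmatrix},\qquad \det\hat Y_0<0 .
$$

The derivative of the periodicity condition with respect to $(w,p)$ is thus invertible. The implicit function theorem gives $w,p=O(\zeta+|\omega_f-\omega_0|)$. Taking brackets with $u$ and $\dot u$ gives, to first order,
$$
\alpha p_1=2\mathcal E(T-T_0),\qquad \omega_0\alpha p_2=-2\zeta I_1 .
$$
In particular, $p\ne0$ for $\zeta>0$. Scaling the solution by $P/|p|$ and shifting time gives (3).

*Multipliers away from one.* For a Floquet solution of the damped orbit, (A1) gives
$$(|\rho|^2-1)W=-2\zeta D,$$
with $D$ now integrated over $[0,T]$. Along any sequence $(\zeta,\omega_f)\to(0,\omega_0)$, normalized Floquet solutions with multipliers away from one have a subsequence converging to a Floquet solution in $\mathcal N$. Condition 3 then gives $WD>0$, and hence $|\rho|<1$, for all sufficiently close parameters.

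*The two multipliers near one.* Let $\Phi$ be the monodromy matrix of the unscaled orbit $x$. Let $\Pi$ be its spectral projector onto these two multipliers, and let $\Phi_c$ be its restriction to the range of $\Pi$.

The periodic functions $x$ and $\dot x$ satisfy
$$\mathsf Lx=g_p,\qquad \mathsf L\dot x=g_{\tilde p},\qquad \tilde p=\omega_f(p_2,-p_1).$$
Their initial states therefore obey $(I-\Phi)x=Yp$ and $(I-\Phi)\dot x=Y\tilde p$. In the basis $(\Pi x,\Pi\dot x)$, this gives $I-\Phi_c=\hat Y\,(p\ \ \tilde p)$, where $\hat Y\to\hat Y_0$. Thus

$$
\det(I-\Phi_c)=-\omega_f|p|^2\det\hat Y>0. \tag{A2}
$$

Next, apply (A1) to the solutions of $\mathsf L\xi=0$ that start from this basis. They converge to $u$ and $\dot u$, and their bracket is multiplied by $\det\Phi_c$ in one period. Hence

$$
(\det\Phi_c-1)(-2\mathcal E+o(1))=4\zeta\,(I_1+o(1)),
$$

so $\det\Phi_c<1$. If the two multipliers are nonreal, both have modulus below one. If they are real, (A2) places them on the same side of one, so both are below one. All multipliers lie inside the unit circle, which proves asymptotic stability. ∎

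## Appendix B: Floquet solutions in the stiff limits

This appendix verifies condition 3 for the modes of (6) and (9). For (6), we write $M_s=1+\mu$ and $S=1+r$. In both cases $x=J_sX+J_fy$ for constant matrices $J_s,J_f$, and $\langle U_{XX}\rangle\to S>0$. We use $\theta$ as time, which preserves the signs of $W$ and $D$.

Suppose that condition 3 fails along a sequence $\varepsilon\to0$. Write the offending Floquet solutions as $\xi=J_s\chi+J_f\eta$, and put $\psi=\chi'/\varepsilon$. Normalize $(\chi,\psi,\eta,\eta')(0)$ to unit length and pass to a convergent subsequence. The slow variational equations are
$$
\chi'=\varepsilon\psi,\qquad M_s\psi'=-\varepsilon(U_{XX}\chi+U_{Xy}\eta).
$$
Thus $\chi$ and $\psi$ converge to constants $\chi_*$ and $\psi_*$. The function $\eta$ converges to a solution $\eta_*$ of the limiting fast equation.

That equation has identity monodromy. For (9), it is $\eta''+\eta=0$. For (6), it has the independent periodic solutions $y_*$ and $y_*'$. The actual fast equation differs from it by terms whose coefficients are $O(\varepsilon^2)$ in $L^1$. For (6), this uses the simplicity of the zeros of $y_*$.

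Integration over one period now gives

$$
\begin{aligned}
(\rho-1)\chi(0)&=2\pi\varepsilon\,(\psi_*+o(1)),\\
(\rho-1)M_s\psi(0)&=-2\pi\varepsilon\,(S\chi_*+\langle U_{Xy}\eta_*\rangle+o(1)),\\
(\rho-1)(\eta,\eta')(0)&=O(\varepsilon^2).
\end{aligned}\tag{B1}
$$

Let $y_*$ denote the limiting fast motion in either case. The constraints $[u,\xi]=[\dot u,\xi]=0$ become

$$
y_*\cdot\eta_*'=y_*'\cdot\eta_*,\qquad y_*'\cdot\eta_*'=y_*''\cdot\eta_* . \tag{B2}
$$

*Case 1: $\eta_*=0$.* The first two lines of (B1) show that $(\chi_*,\psi_*)$ is an eigenvector of the linear oscillator with mass $M_s$ and stiffness $S$. Hence $(\rho-1)/(2\pi\varepsilon)\to i\nu$ for a real $\nu\ne0$, with $\psi_*=i\nu\chi_*$ and $\chi_*\ne0$. The third line then gives $\eta,\eta'=O(\varepsilon)$ throughout the period.

Integration by parts, using $|\rho|^2-1=O(\varepsilon)$, gives $\int J_s\bar\chi\cdot J_f\eta'\,d\theta=O(\varepsilon^2)$. The other terms containing $\eta$ are also $O(\varepsilon^2)$. Therefore

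$$
W=\varepsilon\nu\,\bar\chi_*\cdot M_s\chi_*+o(\varepsilon),\qquad
D=2\pi\varepsilon\nu\,|J_s\chi_*|^2+o(\varepsilon).
$$

So $WD>0$ for small $\varepsilon$, a contradiction.

*Case 2: $\eta_*\ne0$.* For (6), this contradicts (B2), because $y_*$ and $y_*'$ form a basis of solutions.

For (9), write $\eta_*=\eta_c\cos\theta+\eta_s\sin\theta$. By (B2), both coefficients lie in $z^\perp$. The third line of (B1) gives $\rho-1=O(\varepsilon^2)$, so we may assume that $m(\rho-1)/(2\pi\varepsilon^2)$ has a limit $\varsigma$. The second line gives $S\chi_*=B^{\mathsf T}H_1E\eta_c$.

The fast variational equation is
$$m(\eta''+\eta)=\varepsilon^2(2\lambda\eta-U_{yX}\chi-U_{yy}\eta).$$
We multiply it by $\sin\theta$ and by $\cos\theta$, integrate over a period, and eliminate $\chi_*$. In the limit,

$$
\varsigma\,\eta_c=-(\lambda I-L_s)\eta_s,\qquad \varsigma\,\eta_s=(\lambda I-L_c)\eta_c .
$$

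By (11),
$$
2i\varsigma\operatorname{Im}(\bar\eta_c\cdot\eta_s)
=\bar\eta_c\cdot(\lambda I-L_c)\eta_c+\bar\eta_s\cdot(\lambda I-L_s)\eta_s>0 .
$$
Thus $\operatorname{Im}(\bar\eta_c\cdot\eta_s)\ne0$. Since $\chi'\to0$, $\langle\eta_*'\rangle=0$ and $J_f^{\mathsf T}J_f=(a^2+b^2)I$, we have

$$
W\to m\operatorname{Im}(\bar\eta_c\cdot\eta_s),\qquad
D\to2\pi(a^2+b^2)\operatorname{Im}(\bar\eta_c\cdot\eta_s).
$$

Again $WD>0$, a contradiction. Condition 3 therefore holds for all sufficiently small $\varepsilon$. ∎
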